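\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{introcor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{set}[prop]{Setting}
\newtheorem{ex}[prop]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\OO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fo}{\mathfrak o}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Pic}{Pic}
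\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}

\title[A family of surfaces with $p_g=q=2$ and $K^2=8$]{A family of surfaces with $p_g=q=2$ and $K^2=8$ not uniformized by the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a two-dimensional family of minimal complex surfaces of general type with $p_g=q=2$ and $K^2=8$ whose universal cover is not the bidisk. Thus a surface with $\chi=1$ and $K^2=8$ that is not a bidisk quotient need not be rigid. The surfaces are finite quadruple covers of Jacobians with real multiplication by $\ZZ[\frac{1+\sqrt5}{2}]$. They form a new connected component of the moduli space, which we determine completely.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $S$ be a minimal complex surface of general type. Its holomorphic Euler characteristic $\chi(S)=1-q(S)+p_g(S)$ is positive, and the classification of the extremal case $\chi(S)=1$, that is $p_g(S)=q(S)$, is a long-standing problem. In this case $K_S^2\le 9$, and the two largest values are tied to uniformization:
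\begin{itemize}
\item[-] $K_S^2=9$ if and only if the universal cover of $S$ is the ball;
\item[-] $K_S^2=8$ if the universal cover of $S$ is the \emph{bidisk} $\HH\times\HH$.
\end{itemize}
For a long time all known surfaces with $\chi=1$ and $K^2=8$ were bidisk quotients, and it was asked whether there are others. The first were found by Polizzi, Rito and Roulleau.

\begin{thm*}[Polizzi--Rito--Roulleau, \cite{PRR}]
There are exactly two minimal surfaces with $p_g=q=2$, $K^2=8$ and Albanese map of degree $2$ whose universal cover is not the bidisk. They are complex conjugate and rigid.
\end{thm*}

Further exceptions, with $p_g=q=0$ and finite fundamental group, have appeared very recently (\cite{FQ1}, \cite{FQ2}). These too are constructed as individual surfaces, and we know of no nontrivial deformation of any of them. So the uniformization problem remains for families.

\begin{question}
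Is every non-rigid minimal surface of general type with $\chi=1$ and $K^2=8$ uniformized by the bidisk?
\end{question}

We show that the answer is negative. Let $\cM$ be the Gieseker moduli space of surfaces of general type with $p_g=q=2$ and $K^2=8$, and set $\fo:=\ZZ[\frac{1+\sqrt5}{2}]$.

\begin{thm}\label{main}
The space $\cM$ has a connected component $\cN$ which is irreducible, rational and of dimension $2$, and such that for every surface $S$ in $\cN$:
\begin{itemize}
\item[(a)] $K_S$ is ample, $h^1(S,T_S)=2$ and the Kuranishi space of $S$ is smooth;
\item[(b)] the Albanese map of $S$ is a finite morphism of degree $4$ onto the Jacobian of a smooth genus $2$ curve with real multiplication by $\fo$;
\item[(c)] the universal cover of $S$ is not the bidisk.
\end{itemize}
A very general surface in $\cN$ has no irrational pencil and contains no curve of geometric genus $\le 1$.
\end{thm}

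The component has a modular description. Let $\cH^0$ be the moduli space of quadruples $(A,c_1,c_2,\eta)$, where $A$ is an abelian surface, $c_1$ and $c_2$ are the classes of two smooth genus $2$ curves on $A$ with $c_1c_2=3$, and $\eta\in\Pic^0(A)$ has order $2$. It is an open subset of a Hilbert modular surface for $\QQ(\sqrt5)$.

\begin{thm}\label{modular}
The component $\cN$ is isomorphic to the quotient of $\cH^0$ by the involution that exchanges $c_1$ and $c_2$.
\end{thm}

These results also bear on the classification of surfaces with $p_g=q=2$. Here $4\le K^2\le 9$, and after the work of Du, Jiang and Zhang (\cite{DJZ}) the classification is known for $K^2\le6$. The known components with surjective Albanese map are listed by Alessandro and Catanese in the introduction of \cite{AC}. For $K^2=8$ they are the two rigid surfaces above and four families of surfaces isogenous to a product, due to Penegini (\cite{Pe}). Each of these surfaces has an irrational pencil or a curve contracted by the Albanese map. Hence:

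\begin{introcor}
This list of components is not complete. There exist minimal surfaces with $p_g=q=2$ and $K^2=8$ that have finite Albanese map and no irrational pencil.
\end{introcor}

We do not claim that the list becomes complete once $\cN$ is added.

The construction starts from two genus $2$ curves $C_1,C_2\subset A$ with $C_1C_2=3$, so that the sum map $C_1\times C_2\to A$ is a triple cover. To a triple cover of $\PP^1$ equipped with an \'etale double cover, the trigonal construction of Recillas (\cite{Re}, see also \cite[\S 2.4]{Do}) associates a quadruple cover of $\PP^1$. It was extended to bases of higher dimension by Casnati (\cite{Ca}). Applied to the sum map, it gives a smooth quadruple cover $S\to A$ with the Chern numbers of $C_1\times C_2$, but with irregularity $2$ instead of $4$. The trigonal construction is classical; our contribution is this application and the study of the resulting surfaces.

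The two covers of $A$ have the same ramification curve. This is what allows us to exclude the bidisk and to compute the deformations of $S$. To prove that the family is closed in $\cM$ we use the two nontrivial points of the cohomological support locus $V^1(S)$: together with $H^2(S,\QQ)$, the cohomology twisted by these points detects any degeneration of $C_1$ or $C_2$ to a reducible curve.

In \S\ref{sec:prelim} we collect the facts on abelian surfaces that we need, and in \S\ref{sec:trigonal} we give a self-contained account of the trigonal construction. The surfaces are defined and studied in \S\ref{sec:albanese}. Their moduli are determined in \S\ref{sec:proof}.

\medskip
\noindent{\bf Notation.}
All varieties are complex, and $\HH$ is the upper half-plane. For an abelian surface $A$ we set $\wh A:=\Pic^0(A)$ and write its group law additively. A polarization $c$ defines the isogeny $\varphi_c\colon A\to\wh A$.

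For a finite surjective morphism $f\colon Y\to X$ of smooth varieties, $R_f$ is the ramification divisor and $N_f$ is the cokernel of $df\colon T_Y\to f^*T_X$. The sheaf $N_f$ is annihilated by $\det df$, so it is a sheaf on $R_f$. We denote by $\Nm$ the norm of line bundles and of their sections along $f$.

If $\xi$ is a line bundle with an isomorphism $\xi^{\otimes2}\simeq\OO$, then $\LL_\xi$ is the $\QQ$-local system of rank one spanned by the local sections $s$ of $\xi$ with $s^2=1$.

\section{Preliminaries}\label{sec:prelim}

The standard facts on abelian varieties used in this section can be found in \cite{BL}.

\subsection{Genus two curves on abelian surfaces}\label{ssec:curves}

Let $c$ be a principal polarization on an abelian surface $A$. Its theta divisor $C$ is unique up to translation, and it is either a smooth curve of genus $2$ or the union of two elliptic curves meeting transversally at one point. Suppose that $C$ is smooth. Then $A$ is the Jacobian of $C$. The sum map $\Sigma\colon\Pic^0(C)\to A$ and the restriction $r\colon\wh A\to\Pic^0(C)$ are isomorphisms, and
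\begin{equation}\label{eq:restriction}
\Sigma\circ r=-\varphi_c^{-1}
\end{equation}
(\cite[\S 11.3]{BL}). Restriction identifies $H^1(A,T_A)$ with $H^1(C,T_A|_C)$. The Gauss map $C\to\PP(T_0A)$ is the canonical double cover.

The cup product $H^1(A,T_A)\times H^1(A,\Omega^1_A)\to H^2(A,\OO_A)$ is a perfect pairing of $4$-dimensional spaces. We write $c^\perp\subset H^1(A,T_A)$ for the hyperplane orthogonal to $c$.

\begin{lm}\label{lem:perp}
If $C$ is smooth, then the map $H^1(C,T_C)\to H^1(C,T_A|_C)=H^1(A,T_A)$ is injective with image $c^\perp$.
\end{lm}

\begin{proof}
Consider the sequence $0\to T_C\to T_A|_C\to\omega_C\to0$. The map $H^0(T_A|_C)\to H^0(\omega_C)$ is an injection of $2$-dimensional spaces, so it is bijective and $H^1(T_C)$ injects in $H^1(T_A|_C)$. If $\lambda$ lies in the image, then $C$, and hence $\OO_A(C)$, extends to the first order deformation of $A$ given by $\lambda$. Thus $\lambda\in c^\perp$. Both spaces have dimension $3$.
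\end{proof}

\subsection{Humbert triples}

The following objects are another way of describing Humbert's abelian surfaces of invariant $5$.

\begin{defn}
A \emph{Humbert triple} $(A,c_1,c_2)$ is an abelian surface with two principal polarizations such that $c_1c_2=3$. It is \emph{smooth} if both theta divisors are smooth. A \emph{marking} is a point $\eta\in\wh A$ of order $2$. We denote by $\cH$ the coarse moduli space of marked Humbert triples, and by $\cH^0\subset\cH$ the open subset of smooth ones.
\end{defn}

For instance, let $E$ be an elliptic curve and $A=E\times E$. Set $E_1:=E\times0$ and $E_2:=0\times E$, and let $E_3$ be the diagonal. Then
\begin{equation}\label{eq:product}
c_1=[E_1+E_2],\qquad c_2=[E_1+E_3]
\end{equation}
define a Humbert triple, which is not smooth.

\begin{lm}\label{lem:nonsmooth}
If the theta divisor of $c_1$ is singular, then the Humbert triple $(A,c_1,c_2)$ is of the form \eqref{eq:product}.
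\end{lm}

\begin{proof}
We have $A=E_1\times E_2$ and $c_1=[E_1+E_2]$. Since $c_2$ is ample and $c_1c_2=3$, we may assume that $c_2E_1=1$ and $c_2E_2=2$. The class $c_2-[E_1]$ has square $0$ and intersection number $1$ with $c_2$, so it is the class of an elliptic curve $E_3$ through the origin. As $E_3E_1=E_3E_2=1$, the curve $E_3$ is the graph of an isomorphism $E_1\simeq E_2$.
\end{proof}

\begin{lm}\label{lem:local}
Let $(A,c_1,c_2)$ be a Humbert triple, and let $T$ be the locus in the Kuranishi space of the torus $A$ where $c_1$ and $c_2$ remain of type $(1,1)$. Then:
\begin{enumerate}
\item $T$ is smooth of dimension $2$, with tangent space $c_1^\perp\cap c_2^\perp$;
\item for $t\in T$ very general, $A_t$ contains no elliptic curve, and so $(A_t,c_1,c_2)$ is a smooth Humbert triple.
\end{enumerate}
\end{lm}

\begin{proof}
The locus where a nonzero class $c$ remains of type $(1,1)$ is defined by one equation, whose differential is the cup product with $c$. Linearly independent classes give independent differentials. This proves (i), and shows that for $t$ very general $\mathrm{NS}(A_t)_\QQ$ is spanned by $c_1$ and $c_2$. The form $(xc_1+yc_2)^2=2(x^2+3xy+y^2)$ has no nontrivial rational zero, which gives (ii).
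\end{proof}

By \cite[\S 5.2]{BL}, the endomorphism $e:=\varphi_{c_1}^{-1}\varphi_{c_2}$ is symmetric with respect to $c_1$ and satisfies $e^2-(c_1c_2)e+\frac12c_2^2=0$. So, setting
\[
u:=\varphi_{c_2}\varphi_{c_1}^{-1}\in\operatorname{Aut}(\wh A),
\]
we have
\begin{equation}\label{eq:u}
u+u^{-1}=3.
\end{equation}
Moreover $e\mapsto\frac{3+\sqrt5}{2}$ identifies $\ZZ[e]$ with $\fo$. Conversely, if $\fo$ acts on a principally polarized abelian surface $(A,c_1)$ by symmetric endomorphisms, then the totally positive unit $\frac{3+\sqrt5}2$ defines a principal polarization $c_2$ with $c_1c_2=3$. Humbert triples are therefore the same as principally polarized abelian surfaces with real multiplication by $\fo$.

\begin{prop}\label{prop:H}
The variety $\cH^0$ is a nonempty irreducible rational surface.
\end{prop}

\begin{proof}
It is nonempty by Lemma \ref{lem:local}, applied to \eqref{eq:product}. The ring $\fo$ has narrow class number one, so the moduli space of principally polarized abelian surfaces with real multiplication by $\fo$ is $\HH^2/\SL_2(\fo)$ (\cite[Ch.~IX]{vdG}). The group $\SL_2(\fo)$ acts on $\wh A[2]\simeq(\fo/2\fo)^2=\mathbb F_4^2$ through its quotient $\SL_2(\mathbb F_4)$, which is transitive on nonzero vectors. Hence $\cH$ is the image under a finite map of $\HH^2/\Gamma(2)$, where $\Gamma(2)$ is the principal congruence subgroup of level $2$. By a theorem of Hirzebruch (\cite{Hi}), $\HH^2/\Gamma(2)$ is birational to the Clebsch cubic surface. So $\cH$ is an irreducible unirational surface, and it is rational by Castelnuovo's criterion.
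\end{proof}

\subsection{Monodromy of twisted cohomology}

We shall need the following well-known property of degenerating double covers.

\begin{lm}\label{lem:monodromy}
Let $\mathcal C\to\Delta$ be a family of stable genus $2$ curves over a disc, smooth over $\Delta\setminus\{0\}$, whose central fibre is the union of two elliptic curves. Let $\beta$ be a line bundle on $\mathcal C$ with $\beta^{\otimes2}\simeq\OO$. Then the monodromy on $H^1(C_t,\LL_\beta)$ is unipotent. It is nontrivial if $\beta$ is nontrivial on both components of $C_0$.
\end{lm}

\begin{proof}
Let $\widetilde{\mathcal C}\to\mathcal C$ be the \'etale double cover given by $\beta$. Then
\[
H^1(\widetilde C_t,\QQ)=H^1(C_t,\QQ)\oplus H^1(C_t,\LL_\beta).
\]
By the Picard--Lefschetz formula, the monodromy of a nodal degeneration is unipotent, and it is trivial exactly when the dual graph of the central fibre has no cycle. So it is trivial on $H^1(C_t,\QQ)$. If $\beta$ is nontrivial on both components, then $\widetilde C_0$ consists of two irreducible curves meeting at two points, and the monodromy on $H^1(\widetilde C_t,\QQ)$ is nontrivial.
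\end{proof}

\section{The trigonal construction in arbitrary dimension}\label{sec:trigonal}

We present the construction of \cite{Re} and \cite{Ca} in a form that makes the local structure of the quadruple cover explicit. No genericity assumption on the triple cover is needed.

Let $f\colon Y\to X$ be a finite morphism of degree $3$ between smooth connected varieties, or between connected complex manifolds. Let $\xi$ be a line bundle on $Y$ together with isomorphisms
\[
\xi^{\otimes2}\simeq\OO_Y,\qquad \Nm\xi\simeq\OO_X,
\]
such that the square of the second is the norm of the first. Let $X^0\subset X$ be the complement of the branch locus. For $x\in X^0$ we have $(\Nm\xi)_x=\bigotimes_{f(y)=x}\xi_y$, and we set
\[
S^0_x:=\Big\{(v_y)_{y\in f^{-1}(x)}\ :\ v_y\in\xi_y,\quad v_y^2=1,\quad \textstyle\bigotimes_y v_y=1\Big\}.
\]
These sets form an \'etale cover $S^0\to X^0$ of degree $4$. Its unique extension to a finite normal cover $g\colon S\to X$ is the \emph{Recillas cover} of $(f,\xi)$. Changing the sign of the trivialization of $\Nm\xi$ gives an isomorphic cover, via $(v_y)\mapsto(-v_y)$.

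\begin{prop}\label{prop:recillas}
The Recillas cover has the following properties:
\begin{enumerate}
\item every point of $X$ has an analytic neighbourhood $U$ such that $g^{-1}(U)\simeq U\sqcup f^{-1}(U)$ over $U$; in particular $S$ is smooth, and $f$ and $g$ have the same branch locus;
\item $g_*\OO_S\simeq\OO_X\oplus f_*\xi$;
\item $g_*\QQ_S\simeq\QQ_X\oplus f_*\LL_\xi$;
\item the cover $g$ determines the cover $f$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Since $f$ is finite, we can choose a connected $U$ so small that $\xi$ has a section $s$ on $f^{-1}(U)$ with $s^2=1$. Then $\Nm(s)=\pm1$. As $\Nm(-s)=-\Nm(s)$, we may assume that $\Nm(s)=1$.

A point of $S^0$ over $x\in U\cap X^0$ has the form $v_y=\epsilon_y s(y)$, where the three signs $\epsilon_y$ have product $1$. Either all the signs are positive, or there is exactly one $y$ with $\epsilon_y=1$. Send the point to $x\in U$ in the first case and to $y\in f^{-1}(U)$ in the second. This is an isomorphism of covers over $U\cap X^0$. It extends over $U$, because both sides are normal and finite over $U$.

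\smallskip
(ii) To a local section $\phi$ of $f_*\xi$ we attach the function on $S^0$ given by
\[
\wh\phi\big((v_y)\big):=\sum_y\phi(y)\,v_y,
\]
where the products are taken via $\xi^{\otimes2}\simeq\OO_Y$. This definition involves no local choice. In the model of (i), write $\phi=\psi s$. Then
\[
\wh\phi=\Tr_f\psi\quad\text{on }U,\qquad \wh\phi=2\psi-f^*\Tr_f\psi\quad\text{on }f^{-1}(U).
\]
So $\wh\phi$ is regular on $g^{-1}(U)$, and $\Tr_g\wh\phi=(1+2-3)\Tr_f\psi=0$.

Conversely, let $(a,b)$ be a function on $U\sqcup f^{-1}(U)$ with $a+\Tr_fb=0$. It equals $\wh\phi$ for exactly one $\psi$, namely $\psi=\frac12(f^*a+b)$. Hence $f_*\xi$ is isomorphic to the trace zero summand of $g_*\OO_S$.

\smallskip
(iii) The same formulas apply to locally constant functions with values in $\QQ$, the traces being counted with multiplicities.

\smallskip
(iv) Let $x\in X^0$ and $y\in f^{-1}(x)$. The value of $v_y$ divides the four points of $S^0_x$ into two pairs, and this gives a bijection between $f^{-1}(x)$ and the three such partitions of $S_x^0$. So $g$ determines $f$ over $X^0$, and hence everywhere by normality.
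\end{proof}

By (i), the construction works in families. If $X$ and $Y$ are smooth over a smooth base $T$ and $f$ is a $T$-morphism, then $S$ is smooth over $T$, and its fibres are the Recillas covers of the fibres.

\begin{lm}\label{lem:sameR}
Assume that $R_f$ is reduced. Then there is an isomorphism $R_g\simeq R_f$ over $X$ which identifies $N_g$ and $N_f$ as quotients of the pull-back of $T_X$.
\end{lm}

\begin{proof}
Proposition \ref{prop:recillas}(i) gives such isomorphisms locally on $X$, and shows that $R_g$ is reduced. A fibre of a triple cover contains at most one ramification point, so $R_f\to X$ is injective. The local isomorphisms $R_g\simeq R_f$ therefore agree on points, and they glue because the spaces are reduced. Finally, the equality of two quotients of a given sheaf can be checked locally.
\end{proof}

\section{The geometry of the Albanese morphism}\label{sec:albanese}

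We now apply \S\ref{sec:trigonal} to the sum map of a smooth Humbert triple.

\begin{set}\label{setting}
Let $(A,c_1,c_2,\eta)$ be a smooth marked Humbert triple, with theta divisors $C_1$ and $C_2$. Set $Y:=C_1\times C_2$, with projections $p_1$ and $p_2$, and define
\[
f\colon Y\to A,\qquad f(x_1,x_2):=x_1+x_2 .
\]
Finally, set
\[
\eta_1:=u^{-1}\eta,\qquad\eta_2:=u\eta,\qquad \xi:=\eta_1|_{C_1}\boxtimes\eta_2|_{C_2}.
\]
The points $\eta_1$ and $\eta_2$ have order $2$, and $\eta_1+\eta_2=\eta$ by \eqref{eq:u}.
\end{set}

\subsection{The surface and its invariants}

\begin{lm}\label{lem:norm}
The morphism $f$ is finite of degree $3$, and $\Nm\xi\simeq\OO_A$.
\end{lm}

\begin{proof}
The fibre of $f$ over $a\in A$ is $C_1\cap(a-C_2)$. The irreducible curves $C_1$ and $a-C_2$ have the distinct classes $c_1$ and $c_2$. So their intersection is finite, of length $c_1c_2=3$.

For $x\in C_1$, the morphism $f$ maps $p_1^*x$ isomorphically onto $x+C_2$. Hence for $x,x'\in C_1$
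\[
\Nm\, p_1^*\OO_{C_1}(x-x')=\OO_A\big((x+C_2)-(x'+C_2)\big)=-\varphi_{c_2}(x-x').
\]
By \eqref{eq:restriction}, this gives $\Nm\, p_1^*(\alpha|_{C_1})=u\alpha$ for every $\alpha\in\wh A$. By symmetry, $\Nm\, p_2^*(\alpha|_{C_2})=u^{-1}\alpha$. Therefore $\Nm\xi=u\eta_1+u^{-1}\eta_2=2\eta=0$.
\end{proof}

After rescaling, the trivializations of $\xi^{\otimes2}$ and $\Nm\xi$ are compatible in the sense of \S\ref{sec:trigonal}. We denote by
\[
g\colon S=S(A,c_1,c_2,\eta)\longrightarrow A
\]
the Recillas cover of $(f,\xi)$. Translating $C_1$ or $C_2$ changes $g$ only by a translation. Exchanging $c_1$ and $c_2$ replaces $u$ by $u^{-1}$ and does not change $S$.

\begin{prop}\label{prop:invariants}
The surface $S$ is smooth, projective and connected. Moreover:
\begin{enumerate}
\item $p_g(S)=q(S)=2$, $K_S^2=8$ and $K_S$ is ample;
\item $g$ is the Albanese morphism of $S$;
\item the locus $V^1(S):=\{\alpha\in\wh A: h^1(S,g^*\alpha)\neq0\}$ is equal to $\{0,\eta_1,\eta_2\}$.
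\end{enumerate}
\end{prop}

\begin{proof}
The surface is finite over $A$, and it is smooth by Proposition \ref{prop:recillas}(i). For $\alpha\in\wh A$ we have $f^*\alpha=\alpha|_{C_1}\boxtimes\alpha|_{C_2}$. So Proposition \ref{prop:recillas}(ii) and the K\"unneth formula give
\begin{equation}\label{eq:cohomology}
h^k(S,g^*\alpha)=h^k(A,\alpha)+\sum_{i+j=k}h^i(C_1,\eta_1+\alpha)\,h^j(C_2,\eta_2+\alpha).
\end{equation}
A nonzero element of $\wh A$ restricts to a line bundle on $C_i$ with $h^0=0$ and $h^1=1$.

Taking $\alpha=0$, we find that $S$ is connected and that $q(S)=p_g(S)=2$. By Proposition \ref{prop:recillas}(iii), the topological Euler number is $e(S)=e(A)+e(Y)=4$. Noether's formula now gives $K_S^2=12-4=8$. Being finite over $A$, the surface $S$ contains no rational curve. So it is minimal of general type, and $K_S$ is ample. This proves (i).

Since $\eta_1\ne\eta_2$, formula \eqref{eq:cohomology} gives $h^0(S,g^*\alpha)=0$ for all $\alpha\neq0$. So $g^*\colon\wh A\to\Pic^0(S)$ is injective, and it is an isomorphism because $q(S)=2$. This proves (ii). Statement (iii) is the case $k=1$ of \eqref{eq:cohomology}.
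\end{proof}

\subsection{The ramification curve and the universal cover}

\begin{lm}\label{lem:R}
The divisors $R_f$ and $R_g$ are nonzero and reduced. No nonzero holomorphic $1$-form on $A$ pulls back to zero on the normalization of a component of $R_g$.
\end{lm}

\begin{proof}
Let $\gamma_i\colon C_i\to\PP^1=\PP(T_0A)$ be the Gauss maps. The image of $df$ at $(x_1,x_2)$ is spanned by the lines $\gamma_1(x_1)$ and $\gamma_2(x_2)$, and $R_f$ is the pull-back of the diagonal under
\[
\gamma_1\times\gamma_2\colon Y\to\PP^1\times\PP^1.
\]
This morphism is finite, and it is \'etale over the general point of the diagonal. So $R_f$ is nonzero and reduced, and each of its components dominates $\PP^1$.

Let $\Gamma$ be a component of $R_f$. At the image of a general point $(x_1,x_2)\in\Gamma$, the tangent direction of the curve $f(\Gamma)$ is $\gamma_1(x_1)$. This direction is not constant, so no nonzero invariant $1$-form pulls back to zero on $\Gamma$. The statements for $R_g$ follow from Lemma \ref{lem:sameR}.
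\end{proof}

\begin{prop}\label{prop:bidisk}
The universal cover of $S$ is not the bidisk.
\end{prop}

\begin{proof}
Suppose that it is. Every automorphism of $\HH\times\HH$ preserves or exchanges the two factors, so there are two cases.

\smallskip
\emph{Case 1: $\pi_1(S)$ preserves the factors.} Then $\Omega^1_S=L_1\oplus L_2$ for two line bundles $L_i$. The space $H^0(S,\Omega^1_S)=g^*H^0(A,\Omega^1_A)$ has dimension $2$ and generates $\Omega^1_S$ at the general point. So it has a basis $\omega_1,\omega_2$ with $\omega_i\in H^0(S,L_i)$. The divisor of $\omega_1\wedge\omega_2$ is $R_g$, and therefore one of the $\omega_i$ vanishes identically along a component of $R_g$. This contradicts Lemma \ref{lem:R}.

\smallskip
\emph{Case 2: some element of $\pi_1(S)$ exchanges the factors.} Then there is a connected \'etale double cover $\pi\colon S'\to S$, with involution $\sigma$, such that $\Omega^1_{S'}=L\oplus\sigma^*L$ for a line bundle $L$. The map $\omega\mapsto\omega+\sigma^*\omega$ identifies $H^0(S',L)$ with the space of $\sigma$-invariant forms, which is $\pi^*H^0(S,\Omega^1_S)$. Thus $h^0(S',L)=2$.

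Any two sections of $L$ have zero wedge product. By the Castelnuovo--de Franchis theorem (\cite[IV.5]{BHPV}), there is a fibration $h\colon S'\to D$ onto a curve of genus $\ge2$ such that $H^0(S',L)\subset h^*H^0(D,\omega_D)$. All forms pulled back from $D$ are generically proportional, and $L$ is a subbundle of $\Omega^1_{S'}$. So this inclusion is an equality, and $D$ has genus $2$.

The codifferentials of $h$ and $h\sigma$ generically span $L$ and $\sigma^*L$, so
\[
(h,h\sigma)\colon S'\to D\times D
\]
is surjective. Choose an irreducible curve $\Gamma\subset S'$ that maps onto the graph of the hyperelliptic involution of $D$. This involution acts as $-1$ on $H^0(D,\omega_D)$. Hence $h^*\beta+\sigma^*h^*\beta$ pulls back to zero on $\Gamma$ for every $\beta\in H^0(D,\omega_D)$. So all holomorphic $1$-forms of $S$ pull back to zero on $\pi(\Gamma)$, and $g$ contracts $\pi(\Gamma)$. This is impossible, because $g$ is finite.
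\end{proof}

\begin{ex}
Let $C$ be the genus $2$ curve $y^2=x^5+1$, embedded in its Jacobian $A$, and let $\zeta$ be the automorphism of $A$ induced by an automorphism of $C$ of order $5$. Then $\varepsilon:=\zeta+\zeta^{-1}$ is a symmetric automorphism of $A$ with $\varepsilon^2+\varepsilon-1=0$. The smooth curves $C$ and $\varepsilon(C)$ have intersection number $\Tr_{\QQ(\sqrt5)/\QQ}(\varepsilon^{-2})=3$. So they define a smooth Humbert triple, whose triple cover is
\[
C\times C\to A,\qquad (x_1,x_2)\mapsto x_1+\varepsilon x_2 .
\]
\end{ex}

\section{Proof of Theorems A and B}\label{sec:proof}

Consider a family of smooth marked Humbert triples over a smooth base. \'Etale locally on the base we can choose theta divisors, the line bundle $\xi$, and the trivializations required in \S\ref{sec:trigonal}. The Recillas cover is then a smooth family of surfaces. We obtain a morphism
\[
\Phi\colon\cH^0\to\cM,\qquad (A,c_1,c_2,\eta)\mapsto[S(A,c_1,c_2,\eta)].
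\]
It remains to show that its image is open and closed, and to find its fibres.

\subsection{Local deformations}

We keep the notation of Setting \ref{setting}.

\begin{lm}\label{lem:h1}
The map $dg\colon H^1(S,T_S)\to H^1(S,g^*T_A)=H^1(A,T_A)$ is injective, with image $c_1^\perp\cap c_2^\perp$. In particular $h^1(S,T_S)=2$.
\end{lm}

\begin{proof}
The identification $H^1(S,g^*T_A)=H^1(A,T_A)$ holds because $T_A$ is trivial and $g$ is the Albanese map. By Lemmas \ref{lem:R} and \ref{lem:sameR}, we may identify $R_f$ and $R_g$ with a single curve $R$, and $N_f$ and $N_g$ with a single quotient $N$ of the pull-back of $T_A$ to $R$. Let
\[
\rho\colon H^1(A,T_A)\to H^1(R,N)
\]
be the induced map. It can be computed through either $f$ or $g$.

We first use the sequence $0\to T_Y\to f^*T_A\to N\to0$. By the K\"unneth formula, the map $H^1(Y,T_Y)\to H^1(Y,f^*T_A)$ is the direct sum of the two maps
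\[
H^1(C_i,T_{C_i})\to H^1(C_i,T_A|_{C_i}),\qquad i=1,2.
\]
By Lemma \ref{lem:perp} it is injective, with image $c_1^\perp\oplus c_2^\perp$. Since $H^0(Y,T_Y)=0$, it follows that $h^0(R,N)=2$. For $\lambda\in H^1(A,T_A)$ we have $f^*\lambda=(\lambda|_{C_1},\lambda|_{C_2})$, and so $\ker\rho=c_1^\perp\cap c_2^\perp$.

Now we use the sequence $0\to T_S\to g^*T_A\to N\to0$. As $H^0(S,T_S)=0$, the map $H^0(S,g^*T_A)\to H^0(R,N)$ is an injection of $2$-dimensional spaces, hence an isomorphism. Therefore $dg$ maps $H^1(S,T_S)$ isomorphically onto $\ker\rho$.
\end{proof}

\begin{lm}\label{lem:open}
The Kuranishi space of $S$ is smooth of dimension $2$, and the image of $\Phi$ is open in $\cM$.
\end{lm}

\begin{proof}
Let $T$ be as in Lemma \ref{lem:local}. After shrinking $T$, the marking and the smooth theta divisors extend over $T$, and we get a smooth family of Recillas covers $g_t\colon S_t\to A_t$. The Kodaira--Spencer maps of the two families satisfy $dg\circ\kappa_S=\kappa_A$, and $\kappa_A$ is an isomorphism onto $c_1^\perp\cap c_2^\perp$. By Lemma \ref{lem:h1}, $\kappa_S$ is an isomorphism onto $H^1(S,T_S)$. So $\{S_t\}_{t\in T}$ is the Kuranishi family of $S$. Since $K_S$ is ample, the germ of $\cM$ at $[S]$ is $T/\operatorname{Aut}(S)$, and it is contained in the image of $\Phi$.
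\end{proof}

\subsection{Limits}

\begin{lm}\label{lem:closed}
The image of $\Phi$ is closed in $\cM$.
\end{lm}

\begin{proof}
Let $[S_0]$ be a point in the closure of the image. The image is constructible, so $[S_0]$ is a limit along a curve. After a finite base change, we get a family of smooth marked Humbert triples $(A_t,c_1,c_2,\eta)$ over a punctured disc $\Delta\setminus\{0\}$ whose surfaces $S_t$ extend to a family of canonical models over $\Delta$, with central point $[S_0]$. By simultaneous resolution of rational double points (\cite{Ar}), after a further base change the $S_t$ extend to a smooth proper family $\mathcal S\to\Delta$ with central fibre the minimal model $S_0$. We allow further finite base changes below.

By Proposition \ref{prop:invariants}(ii), the relative Albanese variety of $\mathcal S$ extends the family $A_t$ over $\Delta$. The classes $c_1,c_2$ and the points $\eta,\eta_1,\eta_2$ are flat sections of local systems on $\Delta$, so they extend to $A_0$. The Hermitian form of $c_i$ on $A_0$ is a limit of positive forms, and it is nondegenerate because $c_i^2=2$. So $(A_0,c_1,c_2,\eta)$ is a marked Humbert triple. If it is smooth, then $[S_0]$ is its image under $\Phi$, since $\cM$ is separated.

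Assume for a contradiction that it is not smooth. After exchanging $c_1$ and $c_2$ if necessary, Lemma \ref{lem:nonsmooth} shows that it has the form \eqref{eq:product}. The stable limits of the curves $C_{1,t}$ and $C_{2,t}$ are then the theta divisors
\[
C_{1,0}=E_1\cup E_2,\qquad C_{2,0}=E_1\cup E_3 .
\]

Proposition \ref{prop:recillas}(iii), the projection formula and the K\"unneth formula give
\begin{align*}
H^2(S_t,\QQ)&\simeq H^2(A_t,\QQ)\oplus\big(H^1(C_{1,t},\LL_{\eta_1})\otimes H^1(C_{2,t},\LL_{\eta_2})\big),\\
H^1(S_t,g^*\LL_{\eta_2})&\simeq H^1(C_{1,t},\LL_\eta),\\
H^1(S_t,g^*\LL_{\eta_1})&\simeq H^1(C_{2,t},\LL_\eta).
\end{align*}
These isomorphisms come from isomorphisms of sheaves on the total space over $\Delta\setminus\{0\}$, so they commute with monodromy. On the left hand sides the monodromy is trivial, because $\mathcal S$ is smooth and proper over $\Delta$ and the local systems extend to $\mathcal S$. A tensor product of two unipotent operators is trivial only if both are trivial. By Lemma \ref{lem:monodromy}, each of the three line bundles
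\begin{equation}\label{eq:three}
\eta_1|_{C_{1,0}},\qquad \eta|_{C_{1,0}},\qquad \eta|_{C_{2,0}}
\end{equation}
is therefore trivial on at least one component of its curve.

Identify $A_0=E\times E$ with its dual by means of $c_1$. A point $(a,b)\in\wh A_0$ restricts to $a$ on $E_1$, to $b$ on $E_2$, and to $a+b$ on $E_3$. Moreover
\[
u=\varphi_{c_2}=\begin{pmatrix}0&0\\0&1\end{pmatrix}+\begin{pmatrix}1&-1\\-1&1\end{pmatrix}=\begin{pmatrix}1&-1\\-1&2\end{pmatrix}.
\]
Write $\eta_1=(a,b)$ with $a,b\in E[2]$, so that $\eta=u\eta_1=(a+b,a)$. The restrictions of the line bundles \eqref{eq:three} to the two components are, respectively,
\[
(a,\,b),\qquad (a+b,\,a),\qquad (a+b,\,b).
\]
Since $(a,b)\neq(0,0)$, at least two of the elements $a$, $b$, $a+b$ are nonzero. So one of these three pairs has both entries nonzero, a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
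Let $\cN$ be the image of $\Phi$. It is nonempty and irreducible by Proposition \ref{prop:H}, and it is open and closed by Lemmas \ref{lem:open} and \ref{lem:closed}. So it is a connected component of $\cM$. By Lemma \ref{lem:open} it is locally the quotient of a smooth surface by a finite group, hence normal of dimension $2$. It is dominated by the rational surface $\cH^0$, so it is rational.

Statements (a) and (b) follow from Proposition \ref{prop:invariants} and Lemmas \ref{lem:h1} and \ref{lem:open}. Statement (c) is Proposition \ref{prop:bidisk}.

For a very general $S$ in $\cN$, the abelian surface $A$ is simple by Lemma \ref{lem:local}. Since $g$ is finite, $S$ contains no curve of geometric genus $\le1$. A fibration of $S$ over a curve $D$ of positive genus would induce a surjection $A\to J(D)$, which must be an isogeny. The composite map $S\to A\to J(D)$ would then be surjective, although it factors through $D$. So $S$ has no irrational pencil.
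\end{proof}

\begin{proof}[Proof of Theorem \ref{modular}]
We saw in \S\ref{sec:albanese} that $\Phi$ is invariant under the involution $\iota$ that exchanges $c_1$ and $c_2$. Conversely, $S$ determines its Albanese map $g\colon S\to A$ up to translation, and hence the triple cover $f\colon Y\to A$ by Proposition \ref{prop:recillas}(iv). The decomposition of $Y$ as a product of two genus $2$ curves is unique up to order, so $S$ determines the unordered pair $\{c_1,c_2\}$. By Proposition \ref{prop:invariants}(iii), the marking $\eta$ is the sum of the points of $V^1(S)$.

Thus $\cH^0/\iota\to\cN$ is a bijective morphism from an irreducible variety onto a normal one. By Zariski's main theorem it is an isomorphism.
\end{proof}

\end{document}
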